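\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\XX}{\mathbb X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\lda}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\langle #1\rangle}
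\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\LARGE\sffamily Complete integrability of the nonlinear Schr\"odinger\\[2mm]
equation with B\"acklund defects}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
We study the nonlinear Schr\"odinger (NLS) equation with any finite number of defects, each given by a frozen B\"acklund transformation. We prove that it is completely integrable for the equal-time symplectic structure defined by its Lagrangian. On a circle, the commuting integrals of motion are independent and complete at a generic point of phase space. On the line, we construct a canonical transformation which removes the defects, conjugates the evolution to the ordinary NLS flow and so provides action-angle variables. It is global in the defocusing case and is defined on a dense open invariant set in the focusing case. We also prove that the initial value problem is globally well posed in both geometries. In the defocusing case, the last two results require a particular sign of the square root in the defect conditions. With the other sign, solutions can blow up in finite time.
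\end{abstract}

\section{Introduction}

An impurity placed in an integrable medium almost always destroys its integrability. A remarkable exception was found by a Lagrangian argument in \cite{BCZ}: the fields on the two sides of the impurity may be related by a B\"acklund transformation imposed at that point only. For the NLS equation, such defects were introduced by Corrigan and Zambon \cite{CZ}. They wrote down a generating function for the conserved quantities and left open the task of showing that these are independent and in involution. The local charges were then obtained to all orders in \cite{VC}, and multisoliton solutions were constructed in \cite{Gruner}.

Involution has since been approached in three ways. One may require the defect matrix to satisfy the quadratic $r$-matrix algebra \cite{HK,AD}; in \cite{AD} it contains additional fields, which are tied to the bulk by sewing conditions. One may add to the equal-time bracket a defect term suggested by the Lagrangian, as Zambon did \cite{Z} in a formal computation for one focusing defect. Finally, Caudrelier and Kundu \cite{CK} exchanged the roles of space and time. They showed that the defect is a canonical transformation for an equal-space bracket, and deduced that the integrals generated by the time monodromy matrix commute. Their method was extended to the sine-Gordon model \cite{VC2}, to several and to moving defects \cite{XZ}, and to the coupled NLS equation \cite{Xia}.

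In all these works, Liouville integrability means that an infinite family of functions is in involution. For a field theory this does not say that there are \emph{enough} integrals, since half of them could be discarded without affecting the statement. As far as we know, neither the completeness of the integrals nor the existence of action-angle variables has been established in the presence of a B\"acklund defect. Even the global solvability of the initial value problem seems to have been open.

Our aim is to settle these questions for the equal-time structure, with any number of defects and both signs of the nonlinearity. Call the defects \emph{coercive} if the equation is focusing, or if it is defocusing and each defect contributes positively to the conserved mass. We prove the following.
\begin{itemize}
\item On a circle, the differentials of the transfer function are linearly independent and span a Lagrangian subspace at a generic point (Theorem \ref{th_circle} and Proposition \ref{prop_generic}). When the defect parameters are distinct, the Lagrangian property holds exactly where the monodromy matrix is never a multiple of the identity.
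\item On the line, coercive defects can be removed by an explicit canonical transformation which conjugates the evolution to the ordinary NLS flow (Theorem \ref{th_line}). This yields action-angle variables (Corollary \ref{cor_aa}).
\item With coercive defects, the initial value problem is globally well posed on the line and on the circle (Theorem \ref{th_gwp}). Without coercivity, solutions on the line can blow up (Proposition \ref{prop_blowup}).
\end{itemize}

The starting point is to regard the sewing conditions as regularity conditions, which select a dense submanifold of a larger symplectic manifold. Two older ideas are then used. The continuation of a solution by a B\"acklund transformation goes back to work on the half-line \cite{BT,DP}, and the canonical nature of such transformations is classical \cite{KW,Sk}. Our proof of completeness rests on expressing the symplectic form as a residue at infinity in the spectral parameter, in the spirit of \cite{KP,Van}.

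Section \ref{sec_ham} sets up the Hamiltonian and $r$-matrix formalism and solves the initial value problem. Section \ref{sec_int} contains the results on complete integrability, first on the circle and then on the line. We close with some remarks on what remains open.

\section{Equal-time structure of the NLS equation with defects}\label{sec_ham}

\subsection{Defect conditions and phase space}

Let $\XX$ be the line or the circle $\RR/\ell\mathbb Z$. The defects sit at $x_1<\dots<x_N$, with $x_j\in(0,\ell)$ in the second case. Away from them, the field obeys
\begin{equation}\label{NLS}
z:=q_t-iq_{xx}+2i\eps|q|^2q=0\,,\qquad \eps=\pm1\,.
\end{equation}
We use the Lax pair $U=-i\lda\sigma_3+Q$, $V=2\lda U+V_0$, where
\begin{equation}
Q=\begin{pmatrix}0&q\\ \eps q^*&0\end{pmatrix},\qquad
V_0=\begin{pmatrix}-i\eps|q|^2&iq_x\\ -i\eps q_x^*&i\eps|q|^2\end{pmatrix}.
\end{equation}
The curvature $Z=U_t-V_x+[U,V]$ is the matrix $Q$ with $q$ replaced by $z$.

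Each defect has a parameter $\zeta_j=\xi_j+i\eta_j$ with $\eta_j>0$, and a defect matrix
\begin{equation}
L_j(\lda)=\lda-\xi_j+S_j\,,\qquad
S_j\in\cO_j=\left\{\begin{pmatrix}is&w\\ \eps w^*&-is\end{pmatrix}:\ s\in\RR,\ w\in\CC,\ s^2-\eps|w|^2=\eta_j^2\right\}.
\end{equation}
Thus $S_j^2=-\eta_j^2$ and $\det L_j=(\lda-\zeta_j)(\lda-\zeta_j^*)$. The orbit $\cO_j$ is a sphere for $\eps=-1$ and a two-sheeted hyperboloid for $\eps=1$. The defects are \emph{coercive} if $\eps=-1$, or if $\eps=1$ and all $s_j>0$. In statements about coercive defects with $\eps=1$, $\cO_j$ means the sheet $s>0$.

We drop the index $j$ when one defect is being discussed. We write $f_\pm$ for the right and left limits of $f$ at the defect, and set $\jump f=f_+-f_-$, $\av f=\frac12(f_++f_-)$ and $m=\av q$. The auxiliary function jumps according to $\Psi_+=L\Psi_-$, and the defect condition is
\begin{equation}\label{defect}
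L_t=V_+L-LV_-\qquad\text{for all }\lda\,.
\end{equation}
The coefficients of $\lda^2$ and $\lda$ give $\jump Q=i[\sigma_3,S]$ and $\jump{V_0}=-2[\av{U(\xi)},S]$. In particular, the jumps of $U$ and $V$ are commutators with $S$, so they anticommute with $S$. Evaluating \eqref{defect} at $\lda=\xi$, we find that it is equivalent to
\begin{align}
\jump q&=2iw\,,\label{J1}\\
\jump{q_x}&=4\xi w+4sm\,,\label{J2}\\
S_t&=[\av{V(\xi)},S]\,.\label{J3}
\end{align}
These are the conditions of \cite{VC,CK}, with $\alpha=-2\xi$, $\beta=2\eta$ and $\Omega=-2s$. By \eqref{J1}, $S$ is not a new field. It only records the jump of $q$ and the sign of $\Omega=\pm(\beta^2+\eps|\jump q|^2)^{1/2}$.

We use three spaces $\cP^2\subset\cP^1\subset\cP^0$, whose points are written $p=(q,S_1,\dots,S_N)$:
\begin{itemize}
\item $\cP^0=L^2(\XX)\times\cO_1\times\dots\times\cO_N$;
\item in $\cP^1$, $q$ is $H^1$ between the defects and \eqref{J1} holds at each defect;
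\item in $\cP^2$, $q$ is $H^2$ between the defects and \eqref{J1}, \eqref{J2} hold at each defect.
\end{itemize}
Subtracting from $q$ suitable multiples of fixed functions with a unit jump, or a unit jump in the derivative, identifies $\cP^k$ with $H^k(\XX)\times\prod\cO_j$ as a real analytic manifold. The spaces $\cP^1$, $\cP^2$ and their tangent spaces are dense in those of $\cP^0$. A \emph{solution} on a time interval $I$ is a curve in $C(I,\cP^2)\cap C^1(I,\cP^0)$ which satisfies \eqref{NLS} and \eqref{J3}.

\subsection{Hamiltonian form}

In our variables, the Lagrangian of the model \cite{CZ,CK,XZ} reads
\[
\frac i2\int(q^*q_t-qq_t^*)\,dx-2\eps\sum_j s_j\,\partial_t\arg w_j-H\,,
\]
where integrals are taken piecewise between the defects and
\begin{equation}
H=\int(|q_x|^2+\eps|q|^4)\,dx+\sum_j\Big(4s|m|^2+8\xi\re(m^*w)+\tfrac43\eps s^3+\eps(8\xi^2-4\eta^2)s\Big)_j\,.
\end{equation}
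The kinetic terms define a symplectic form on $\cP^0$. If $\delta_X$ denotes the variation along a tangent vector $X$, it is
\begin{equation}\label{omega}
\omega(X,Y)=i\eps\int\tr(\sigma_3\,\delta_XQ\,\delta_YQ)\,dx+\sum_j\omega_j(\delta_XS_j,\delta_YS_j)\,.
\end{equation}
The integrand, including the factor $i\eps$, equals $2\im(\delta_Xq^*\,\delta_Yq)$. The form $\omega_j=2\eps\,ds\wedge d\arg w$ extends smoothly to the invariant area form on $\cO_j$, for which
\begin{equation}\label{KKS}
\omega_j([A,S],\delta S)=2\eps\tr(A\,\delta S)\,.
\end{equation}
We set $dF=\omega(X_F,\cdot)$ and $\{F,F'\}=dF(X_{F'})$, and extend these definitions complex linearly. By density, $\omega$ remains weakly nondegenerate on $\cP^1$, which is the energy space of the model.

\begin{proposition}\label{prop_ham}
At points of $\cP^2$, equations \eqref{NLS} and \eqref{J3} are Hamilton's equations $p_t=X_H$. The energy $H$ and the mass $\cN=\int|q|^2dx+2\eps\sum_js_j$ are constant along solutions.
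\end{proposition}
\prf For a variation tangent to $\cP^1$, we have $\jump{q_x\delta q^*}=\jump{q_x}\delta m^*-2i\av{q_x}\delta w^*$. Integrating by parts and using $\av{|q|^2}=|m|^2+|w|^2$, we get
\begin{align*}
dH={}&2\re\int(-q_{xx}+2\eps|q|^2q)\,\delta q^*dx\\
&+\sum_j\Big(2\eps\tr\big(\av{V(\xi)}\,\delta S\big)-2\re\big((\jump{q_x}-4\xi w-4sm)\,\delta m^*\big)\Big)_j\,.
\end{align*}
The last term vanishes by \eqref{J2}, and comparison with \eqref{omega}, \eqref{KKS} gives $X_H$.

The mass generates the phase rotation of $(q,w_j)$, which preserves $\cP^1$ and $H$. Hence $\cN_t=-dH(X_\cN)=0$. For the energy, let $d=p(t+\tau)-p(t)$. Its $\cP^0$ norm is $O(\tau)$ and its $\cP^2$ norm is $o(1)$, so by interpolation the square of its $\cP^1$ norm is $o(\tau)$. Since $H$ is smooth on $\cP^1$, the increment of $H$ is $\omega(X_H,d)+o(\tau)=o(\tau)$.
\finprf

\subsection{Classical $r$-matrix approach}

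Let $\XX$ be the circle. For $x>y$, let $T(x,y,\lda)$ be the transition matrix of $\Psi_x=U\Psi$, with $L_j$ inserted at each defect between $y$ and $x$. The monodromy matrix and the transfer function are
\[
T(\lda)=T(\ell,0,\lda)\,,\qquad\Delta(\lda)=\tr T(\lda)\,.
\]
They are real analytic on $\cP^0$ and entire of exponential type in $\lda$, as are their variations. Moreover $\Delta(\lda^*)=\Delta(\lda)^*$ and $\det T=\prod_j(\lda-\zeta_j)(\lda-\zeta_j^*)$. For an $L^2$ potential, the transition matrix over an interval of length $d$ without defects is $e^{-i\lda d\sigma_3}+o(e^{d|\im\lda|})$ as $|\lda|\to\infty$ \cite[Ch.~I]{GK}. Therefore
\begin{equation}\label{asympt}
T(\lda)=\lda^N\big(e^{-i\lda\ell\sigma_3}+o(e^{\ell|\im\lda|})\big)\,.
\end{equation}
The algebraic content of the next statement is already in \cite{AD,Z}. What we add is that the bracket is well defined on the space $\cP^1$, which contains no independent defect fields.

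\begin{proposition}\label{prop_r}
Let $r(\lda)=-\eps P/(2\lda)$, with $P$ the permutation operator on $\CC^2\otimes\CC^2$. Then
\begin{equation}\label{Sklyanin}
\{T_1(\lda),T_2(\mu)\}=[r(\lda-\mu),T(\lda)\otimes T(\mu)]\,,
\end{equation}
where $T_1=T\otimes1$ and $T_2=1\otimes T$. The Hamiltonian vector of each entry of $T(\lda)$ satisfies the linearization of \eqref{J1} at every defect. The functions $\Delta(\lda)$ are conserved and in involution, and their Hamiltonian vector fields are tangent to $\cP^1$.
\end{proposition}
\prf Let $F=\tr(CT(\lda))$ for a constant matrix $C$. Put $G(x)=T(x,0)\,C\,T(\ell,x)$ and $K_j=T(x_j^-,0)\,C\,T(\ell,x_j^+)$. Then
\begin{equation}\label{grad}
dF=\int\tr(G\,\delta Q)\,dx+\sum_j\tr(K_j\,\delta S_j)\,,\qquad G_x=[U,G]\,,\quad G_+=LK\,,\quad G_-=KL\,.
\end{equation}
By \eqref{omega} and \eqref{KKS}, the components of $X_F$ are
\[
\delta Q=-\tfrac{i\eps}2[\sigma_3,G]\,,\qquad \delta S=\tfrac\eps2[K,S]=-\tfrac\eps2\jump G\,.
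\]
Hence $\jump{\delta Q}=i[\sigma_3,\delta S]$, which is the linearization of \eqref{J1}. If $C=1$, then $G$ is periodic and $X_F$ is tangent to $\cP^1$.

Let $F'$ satisfy \eqref{grad} with data $G'$, $K_j'$ and spectral parameter $\mu$. Direct computation gives
\[
\partial_x\tr(GG')=i(\lda-\mu)\tr(G[\sigma_3,G'])\,,\qquad \jump{\tr(GG')}=-(\lda-\mu)\tr(K[K',S])\,.
\]
Adding the bulk and defect contributions, we obtain
\begin{equation}\label{bracket}
(\lda-\mu)\{F,F'\}=-\tfrac\eps2\,\tr(GG')\big|_{x=0}^{x=\ell}\,.
\end{equation}
Since $G(0)=CT$ and $G(\ell)=TC$, this reads
\begin{equation}\label{action}
\{T(\lda),\tr(CT(\mu))\}=\frac{\eps}{2(\lda-\mu)}\big(T(\lda)\,C\,T(\mu)-T(\mu)\,C\,T(\lda)\big)\,,
\end{equation}
which is \eqref{Sklyanin}. Involution follows by taking $C=1$ and the trace. Finally, $Z=0$ and \eqref{defect} give $T_t=[V|_{x=0},T]$ along solutions.
\finprf

The same argument applies to the local charges of \cite{VC}, in either geometry. Consider smooth data, rapidly decreasing if $\XX=\RR$. Assume that near each defect $q$ is obtained by gluing smooth functions $q_\pm$ related by $L_x=U_+L-LU_-$, so that the sewing conditions hold to all orders. Let $W=1+O(\lda^{-1})$ be the formal series with unit diagonal for which $\Lambda=W^{-1}(UW-W_x)$ is diagonal, and let $\Gamma=W^{21}$. The charges are the coefficients of
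\[
I(\lda)=\int q\,\Gamma\,dx+\sum_j\ln\big(\lda^{-1}(L^{11}+L^{12}\Gamma_-)\big)_j\,.
\]

\begin{corollary}
At such data, the differentials of the local charges extend continuously to the tangent space of $\cP^0$, and $\{I(\lda),I(\mu)\}=0$.
\end{corollary}
\prf The matrix $M=W_+^{-1}LW_-$ satisfies $M_x=\Lambda_+M-M\Lambda_-$, which forces its off-diagonal part to vanish order by order. So $M^{11}=L^{11}+L^{12}\Gamma_-$, while $\Lambda^{11}=-i\lda+q\Gamma$. With $f=(W^{-1}\delta W)^{11}$, we have
\[
\delta\Lambda^{11}=(W^{-1}\delta Q\,W)^{11}-f_x\,,\qquad \delta\ln M^{11}=(W_-^{-1}L^{-1}\delta S\,W_-)^{11}-\jump f\,.
\]
The terms in $f$ cancel in $dI$. Thus $I$ satisfies \eqref{grad} with $G=W\diag(1,0)W^{-1}$ and $K=G_-L^{-1}$. This $G$ is periodic, or has the same limit at $\pm\infty$, so the right-hand side of \eqref{bracket} vanishes.
\finprf

\subsection{B\"acklund transformations and the initial value problem}\label{sec_ivp}

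We now unfreeze the defect. A \emph{B\"acklund triple} on an interval $J$ consists of $q_\pm\in L^2_{\rm loc}(J)$ and an absolutely continuous map $S:J\to\cO$ such that $L=\lda-\xi+S$ satisfies $L_x=U_+L-LU_-$. With $m=\frac12(q_++q_-)$, this means that $q_+-q_-=2iw$ and $S_x=[\av{U(\xi)},S]$, that is,
\begin{equation}\label{BT}
q_\pm=m\pm iw\,,\qquad w_x=-2i\xi w-2ism\,,\qquad \eps s_x=2\im(mw^*)\,.
\end{equation}

\begin{lemma}\label{lem_ode}
Assume coercivity. Let $J$ be compact and $y\in J$. Let $\chi:J\to[0,1]$ be measurable, with $\chi\le\frac12$ to the left of $y$ and $\chi\ge\frac12$ to its right. For every $v\in L^2(J)$ and $S_0\in\cO$, there is a unique B\"acklund triple with $S(y)=S_0$ and $(1-\chi)q_-+\chi q_+=v$. The map $(v,S_0)\mapsto S\in H^1(J)$ is smooth, and it is Lipschitz on bounded sets.
\end{lemma}
\prf The condition is $m=v+i(1-2\chi)w$, which turns \eqref{BT} into an ordinary differential equation on $\cO$. We only need a bound on its solution. For $\eps=-1$, the orbit is compact. For $\eps=1$, we have $|w|\le s$ and $s_x=2\im(vw^*)+2(1-2\chi)|w|^2$. The last term can only decrease $s$ as one moves away from $y$, so $s\le s(y)\exp(2\|v\|_{L^1})$.
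\finprf

\begin{lemma}\label{lem_prop}
Let $J$ be compact and $\chi:J\to[0,1]$ measurable. Consider a time-dependent B\"acklund triple with $q_\pm\in C(I,H^2)\cap C^1(I,L^2)$ and $S\in C^1(I,H^1)$, and define $z_\pm$ by \eqref{NLS}. Suppose that $(1-\chi)z_-+\chi z_+=0$, and that \eqref{J3} holds at one point of $J$ for all $t\in I$. Then $z_+=z_-=0$ and \eqref{J3} holds throughout $J$.
\end{lemma}
\prf By \eqref{BT}, relations \eqref{J1} and \eqref{J2} hold at every point of $J$. Hence
\[
E:=L_t-V_+L+LV_-=S_t-[\av{V(\xi)},S]
\]
does not depend on $\lda$. Differentiating $L_x=U_+L-LU_-$ in time gives
\[
E_x=U_+E-EU_-+Z_+L-LZ_-\,.
\]
The coefficient of $\lda$ is $Z_+-Z_-=i[\sigma_3,E]$. With the hypothesis, this yields $Z_-=-i\chi[\sigma_3,E]$ and $Z_+=i(1-\chi)[\sigma_3,E]$. So $E$ solves a homogeneous linear equation in $x$ with integrable coefficients. It vanishes at one point, hence everywhere.
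\finprf

The freedom in the choice of $\chi$ allows us to spread each defect over an interval.

\begin{theorem}\label{th_gwp}
Let $\XX$ be the line or the circle, and let the defects be coercive. Through every point of $\cP^2$ there passes a unique solution, defined for all $t\in\RR$. The flow is continuous on $\RR\times\cP^2$.
\end{theorem}
\prf Choose disjoint compact intervals $J_j$ centred at the $x_j$. Given $p\in\cP^0$, apply Lemma \ref{lem_ode} with $y=x_j$ and $\chi$ the unit step at $x_j$. This gives a triple on $J_j$ with $S(x_j)=S_j$, $q_-=q$ on the left half and $q_+=q$ on the right half. From now on, let $\chi$ be smooth and nondecreasing, equal to $0$ and $1$ near the left and right ends of $J_j$, with $\chi(x_j)=\frac12$. Define
\[
v=(1-\chi)q_-+\chi q_+\quad\text{on each }J_j\,,\qquad v=q\quad\text{elsewhere}.
\]
By Lemma \ref{lem_ode}, $p\mapsto(v,S_1,\dots,S_N)$ is a diffeomorphism of $\cP^0$.

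We claim that it maps $\cP^k$ homeomorphically onto $H^k(\XX)\times\prod\cO_j$ for $k=1,2$, preserving bounded sets. Indeed, \eqref{BT} shows by induction that $S$ has one derivative more than $q$ on each half of $J_j$. It also has one derivative more than $q_-$, or than $v$, on the whole of $J_j$. Thus $v\in H^k(J_j)$ if and only if $q_-\in H^k(J_j)$. Now $q_-$ equals $q$ on the left half and $q-2iw$ on the right half. Its jump at $x_j$, and then the jump of its derivative, are
\begin{equation}\label{jumps}
\jump q-2iw\qquad\text{and}\qquad\jump{q_x}-4\xi w-4sm\,.
\end{equation}
They vanish exactly when \eqref{J1} and \eqref{J2} hold. This proves the claim.

Apply Lemma \ref{lem_prop} with the step function in one direction, and with the smooth function in the other. It shows that $p(t)$ is a solution if and only if $(v,S_j)$ satisfies \eqref{J3} and
\begin{equation}\label{smeared}
v_t=iv_{xx}+F\,,\qquad F=4\chi'w_x+2\chi''w-2i\eps\big((1-\chi)|q_-|^2q_-+\chi|q_+|^2q_+\big)\,.
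\end{equation}
Outside the $J_j$, it is understood that $F=-2i\eps|v|^2v$. By \eqref{BT}, $F$ is a polynomial in $v,v^*,w,w^*,s$ with smooth coefficients, so no derivative is lost. The right-hand side of \eqref{J3} involves only $S_j$, $v(x_j)$ and $v_x(x_j)$.

We therefore have a semilinear system on $H^2(\XX)\times\prod\cO_j$ whose nonlinearity is Lipschitz on bounded sets. The contraction argument for Duhamel's formula \cite{Segal}, in a chart of the orbits, gives a unique maximal solution in $C(I,H^2)\cap C^1(I,L^2)$. It depends continuously on the data, and it can be continued as long as it stays bounded.

By coercivity, the conservation of $\cN$ bounds $\|q\|_{L^2}$ and all $S_j$. Both $|m_j|^2$ and $\int|q|^4$ are then at most $c(1+\|q_x\|_{L^2})$, so the conservation of $H$ bounds $p$ in $\cP^1$. Hence $v$ is bounded in $H^1$ and $S$ in $H^2(J_j)$. It follows that $\|F\|_{H^2}\le c(1+\|v\|_{H^2})$, and Gronwall's inequality excludes blow-up.
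\finprf

\section{NLS with defects: Liouville integrability}\label{sec_int}

\subsection{Liouville integrability: completeness on the circle}

In this subsection $\XX$ is the circle, and coercivity is not needed. With $n$ degrees of freedom, $n$ commuting integrals are independent precisely when the common kernel of their differentials is Lagrangian. This form of the condition remains meaningful for a field theory. For $p\in\cP^0$, let
\[
\cK_p=\{X\in T_p\cP^0:\ \delta_X\Delta(\lda)=0\text{ for all }\lda\}\,,
\]
and let $\cV_p$ be the real span of the Hamiltonian vectors of all $\re\Delta(\lda)$ and $\im\Delta(\lda)$. Then $\cK_p$ is the symplectic orthogonal of $\cV_p$, and involution says that $\cV_p\subset\cK_p$.

\begin{definition}
A point $p$ is \emph{regular} if $T(\lda)$ is not a multiple of the identity for any $\lda\in\CC$, and $\Delta(\zeta)\neq0$ for every parameter $\zeta$ shared by two or more defects.
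\end{definition}

\begin{theorem}\label{th_circle}
Let $\eps=\pm1$ and let the defects be arbitrary.
\begin{enumerate}
\item At a regular point, the differentials $d\Delta(\lda)$, $\lda\in\CC$, are linearly independent.
\item At a regular point, $\cK_p$ is Lagrangian and is the closure of $\cV_p$.
\item If the $\zeta_j$ are distinct and $p$ is not regular, then $\cK_p$ is not Lagrangian.
\end{enumerate}
\end{theorem}
\prf Write $T^0=T-\frac12\Delta$ and $D=\Delta^2-4\det T$, so that $(T^0)^2=D/4$. By \eqref{asympt}, $T^0$ and $D$ grow exponentially along both halves of the imaginary axis.

\smallskip\noindent\emph{Part 1.} Suppose that $\sum c_i\,d\Delta(\mu_i)=0$, with distinct $\mu_i$ and nonzero $c_i$. By \eqref{action}, $T^0(\lda)$ commutes with the nonzero traceless rational matrix $\sum c_iT^0(\mu_i)/(\lda-\mu_i)$. Hence $T^0=fR$, where $R$ is a nowhere vanishing polynomial matrix and $f$ is entire of exponential type. By regularity $f$ has no zeros, so $f=e^{a+b\lda}$. Then $T^0$ is polynomially bounded on one half of the imaginary axis, a contradiction.

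\smallskip\noindent\emph{Part 2.} Since $\omega$ is a strong symplectic form on a Hilbert space, the orthogonal of $\cK_p$ is the closure of $\cV_p$. So it suffices to prove that $\omega(X,Y)=0$ for $X,Y\in\cK_p$. Consider the following problem for a traceless, periodic, piecewise $H^1$ matrix $\theta(x)$:
\begin{equation}\label{theta}
\theta_x=[U,\theta]+\delta_XQ\,,\qquad \theta_+L_j-L_j\theta_-=\delta_XS_j\quad\text{at }x_j\,.
\end{equation}

\emph{Step 1: the homogeneous problem.} Let $G(x)=T(x,0)T(\ell,x)$ and $G^0=G-\frac12\Delta$. Then $G^0$ is a homogeneous solution, and $G^0(0)=T^0\ne0$. We claim that it spans the homogeneous solutions, for every $\lda$. Any such solution $\theta$ commutes with $G$ at each point. If at most one $L_j(\lda)$ is singular, $\theta$ is determined by $\theta(0)$, which must be a multiple of $T^0$. If several are singular, then $\det G=0$ and $\Delta(\lda)\ne0$, so $G^0$ is everywhere invertible. In that case $\theta=cG^0$, with $c$ constant between the defects. The jump condition gives $\jump c\,LG^0_-=0$, so $c$ is constant.

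\emph{Step 2: solvability.} Suppose first that $D\det T\ne0$ at $\lda$, and let $\Psi=T(x,0,\lda)$. The general solution of the equations in \eqref{theta} on $[0,\ell]$ is
\begin{equation}\label{explicit}
\theta=\big(\delta_X\Psi+\Psi\,\theta(0)\big)\Psi^{-1}\,.
\end{equation}
It is traceless if $\theta(0)$ is, and it is periodic if $\delta_XT=[\theta(0),T]$. Since $\delta_X\Delta=0$ and $\delta_X\det T=0$, the matrix $\delta_XT$ is traceless and anticommutes with $T^0$. So we can take $\theta(0)=[\delta_XT,T]/D$.

In terms of the values $\theta(x_j^+)$, problem \eqref{theta} is a finite linear system with entire coefficients. By Step 1, its rank does not depend on $\lda$. Being solvable off a discrete set, it is solvable for every $\lda$, with solutions that are locally holomorphic in $\lda$.

\emph{Step 3: an entire function.} Write $\delta_YS_j=[B_j,S_j]$ and define
\[
\Phi(\lda)=\int\tr(\theta\,\delta_YQ)\,dx+\sum_j\tr\big(\jump\theta_jB_j\big)\,.
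\]
By \eqref{grad}, $\jump G=[S,K]$ and $\tr(\jump GB)=\tr(K\delta_YS)$. Adding $G^0$ to $\theta$ therefore changes $\Phi$ by $\delta_Y\Delta(\lda)=0$. So $\Phi$ is well defined and entire. By \eqref{explicit}, $\Phi D\det T$ has exponential type. Hence $\Phi$ has order at most one.

\emph{Step 4: asymptotics.} Let $\lda\to\infty$ along one of the rays $\arg\lda=\pm\frac\pi4,\pm\frac{3\pi}4$. By \eqref{asympt}, $(T^0)^{11}\ne0$, so we may choose $\theta$ with $\theta^{11}(0)=0$. The equations are
\begin{gather*}
\theta^{12}_x+2i\lda\theta^{12}=\delta_Xq-2q\theta^{11}\,,\qquad
\theta^{21}_x-2i\lda\theta^{21}=\eps\,\delta_Xq^*+2\eps q^*\theta^{11}\,,\\
\theta^{11}_x=q\theta^{21}-\eps q^*\theta^{12}\,,\qquad
(\lda-\xi)\jump\theta=\delta_XS-\theta_+S+S\theta_-\,.
\end{gather*}
Let $A=1+\|\theta\|_{L^\infty}$. The last equation gives $|\jump\theta|\le cA/|\lda|$. The periodic Green function $k=e^{-2i\lda x}/(1-e^{-2i\lda\ell})$ satisfies $\|k\|_{L^n}\le c|\lda|^{-1/n}$ for $n=1,2,\infty$, and
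\[
\theta^{12}=k*(\delta_Xq-2q\theta^{11})+\sum_j\jump{\theta^{12}}_j\,k(\cdot-x_j)\,.
\]
Thus $\|\theta^{12}\|_{L^\infty}\le cA|\lda|^{-1/2}$ and $\|\theta^{12}\|_{L^2}\le cA/|\lda|$. The same bounds hold for $\theta^{21}$. The equation for $\theta^{11}$ then gives $\|\theta^{11}\|_{L^\infty}\le cA/|\lda|$. It follows that $A$ is bounded and that $\theta\to0$ uniformly.

Consequently $\lda\jump\theta\to\delta_XS$. The Fourier multiplier of $2i\lda k$ is uniformly bounded and tends to $1$, so $2i\lda\theta^{12}\to\delta_Xq$ in $L^2$. Likewise $-2i\lda\theta^{21}\to\eps\,\delta_Xq^*$. By \eqref{omega} and \eqref{KKS},
\[
\lda\Phi(\lda)\longrightarrow-\frac i2\int\tr(\sigma_3\,\delta_XQ\,\delta_YQ)\,dx+\sum_j\tr(B_j\,\delta_XS_j)=-\frac\eps2\,\omega(X,Y)\,.
\]
In particular, $\Phi$ tends to zero on the four rays. By the Phragm\'en--Lindel\"of principle it is bounded, so it vanishes identically. Hence $\omega(X,Y)=0$.

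\smallskip\noindent\emph{Part 3.} Let $T(\lda_0)=\tau\cdot1$. The zeros of $\det T$ are simple, so $\tau\neq0$. Write $T^0=(\lda-\lda_0)^n\widehat T$ with $n\ge1$ and $\widehat T(\lda_0)\ne0$, and put $F_C=\tr(CT)$. By \eqref{action}, for $\lda\neq\lda_0$ the bracket $\{\Delta(\lda),F_C(\mu)\}$ vanishes to order $n$ at $\mu=\lda_0$. So the Hamiltonian vectors of $F_C(\lda_0)$ and $\partial_\lda^{n-1}F_{C'}(\lda_0)$ lie in the complexification of $\cK_p$. Again by \eqref{action},
\[
\{\partial_\lda^{n-1}F_{C'}(\lda_0),F_C(\lda_0)\}=\tfrac{\eps\tau}2\,(n-1)!\,\tr\big(C'[\widehat T(\lda_0),C]\big)\,.
\]
This is nonzero for suitable $C$ and $C'$.
\finprf

Thus, at a regular point, the differential of any further function in involution with $\Delta$ is a limit of linear combinations of the $d\Delta(\lda)$. If $p\in\cP^1$ is regular, then $\cK_p\cap T_p\cP^1$ contains $\cV_p$, so it is also its own orthogonal in $T_p\cP^1$. It remains to see that regular points are abundant.

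\begin{proposition}\label{prop_generic}
For $k=0,1,2$, the regular points form a residual, hence dense, subset of $\cP^k$.
\end{proposition}
\prf At $q=0$, the expression for $\Delta(\zeta_j)$ is affine in each $S_i$. When all the $S_i$ are set to zero, it equals $2\cos(\zeta_j\ell)\prod_i(\zeta_j-\xi_i)\ne0$. No component of $\cO_i$ lies in a plane, so $\Delta(\zeta_j)$ does not vanish identically on any component of $\cP^0$. By density, the same is true in $\cP^k$. By analyticity, the conditions that all $\Delta(\zeta_j)\ne0$ and that $q\not\equiv0$ on $(0,x_1)$ define a dense open subset of $\cP^k$.

Let $p_0$ belong to this subset, with $T(\lda_0)=\tau\cdot1$. Then $\tau\neq0$. For $\delta q\in C_c^\infty(0,x_1)$, we have $\delta T^0=\tau\int\Psi^{-1}\delta Q\,\Psi\,dx$. Let $\mathfrak m$ be the real plane of matrices of the form $Q$. The variations $\delta T^0$ form a real vector space which contains $\tau\,\Psi(x)^{-1}\mathfrak m\,\Psi(x)$ for every $x\in[0,x_1)$. If its dimension were two, conjugation by $\Psi(x)$ would preserve $\mathfrak m$. Then $[U,\mathfrak m]\subset\mathfrak m$ almost everywhere on $(0,x_1)$, and the diagonal part would give $q=0$ there. So the dimension is at least three.

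Choose three variations $\delta q$ with independent images, and use them as coordinate directions, so that $p=(p',y)$ with $y\in\RR^3$. By the implicit function theorem, the solutions of $T^0=0$ near $(p_0,\lda_0)$ lie on a smooth graph $y=\phi(p',\lda)$. As $\lda$ runs over a closed disc, the corresponding points $p$ form a locally closed set which meets each slice $p'=\text{const}$ in a set of measure zero. This set is nowhere dense. Countably many such neighbourhoods cover all the pairs $(p_0,\lda_0)$, and the result follows.
\finprf

\subsection{Liouville integrability: removing the defects on the line}

Now let $\XX=\RR$. The idea is to push each defect to $+\infty$. The main step is to show that a half-line together with an orbit is symplectically equivalent to a bare half-line.

We use the coordinate $\gamma=iw/(s+\eta)$ on $\cO$, for which $iw=2\eta\gamma/(1-\eps|\gamma|^2)$. It identifies the sphere with $\CC\cup\{\infty\}$. For $\eps=1$, it identifies the sheets $s>0$ and $s<0$ with $|\gamma|<1$ and $|\gamma|>1$. The vector $(\gamma,1)^t$ spans both the kernel of $L(\zeta)$ and the image of $L(\zeta^*)$. Hence a B\"acklund triple satisfies
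\begin{align}
\gamma_x&=-2i\zeta\gamma+q_--\eps q_-^*\gamma^2\,,\label{Ric-}\\
\gamma_x&=-2i\zeta^*\gamma+q_+-\eps q_+^*\gamma^2\,.\label{Ric+}
\end{align}
Since $\gamma$ is a coordinate, each of these equations is equivalent to the differential equation in \eqref{BT}.

\begin{lemma}\label{lem_half}
Assume coercivity and let $J=[y,\infty)$. For $(q,S_0)\in L^2(J)\times\cO$, consider the B\"acklund triple with $q_+=q$ and $S(y)=S_0$. Then $w\in H^1(J)$, and $s\to\pm\eta$ at infinity. Let $\cU_J$ be the set of $(q,S_0)$ for which the limit is $+\eta$.
\begin{enumerate}
\item The set $\cU_J$ is open, and $w\in H^1(J)$ depends smoothly on $(q,S_0)\in\cU_J$. The map $(q,S_0)\mapsto q_-$ is a symplectic diffeomorphism of $\cU_J$ onto $L^2(J)$.
\item For $\eps=1$, $\cU_J=L^2(J)\times\cO$. For $\eps=-1$, the complement of $\cU_J$ is the graph of a smooth map $L^2(J)\to\cO$, and on it $w\in H^1(J)$ depends smoothly on $q$.
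\end{enumerate}
\end{lemma}
\prf The triple exists by Lemma \ref{lem_ode} with $\chi=1$. From \eqref{BT},
\[
\eps s_x=2\im(qw^*)-2|w|^2\le|q|^2-|w|^2\,.
\]
By coercivity, $\eps s$ is bounded below. Hence $w\in L^2$ and $s$ is bounded. Then $w_x\in L^2$, so $w\to0$ and $s\to\pm\eta$. For $\eps=1$ only the plus sign can occur.

Consider an equation $\gamma_x=\kappa\gamma+f-g\gamma^2$ on $[R,\infty)$, with $|\re\kappa|=2\eta$ and $f,g$ small in $L^2$. Convolution with a one-sided decaying exponential maps $L^2$ boundedly into $H^1$. The contraction principle, applied to the integral form of the equation, gives two facts.
\begin{itemize}
\item If $\re\kappa<0$, every small initial value gives a solution in $H^1$.
\item If $\re\kappa>0$, exactly one solution tends to zero, and it lies in $H^1$.
\end{itemize}
In both cases the solution depends smoothly on the data. For a given $L^2$ potential and all nearby ones, the smallness condition is met by taking $R$ large. On the compact interval $[y,R]$ we use Lemma \ref{lem_ode}.

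The set $\cU_J$ is defined by $\gamma\to0$. Equation \eqref{Ric+} has $\re\kappa<0$, so $\cU_J$ is open and $w$ is smooth on it. Equation \eqref{Ric-} has $\re\kappa>0$, so each $q_-\in L^2(J)$ determines exactly one solution with $\gamma\to0$. It extends back to $y$ by Lemma \ref{lem_ode}, applied with base point $R$ and $\chi=0$. This gives a smooth inverse to $(q,S_0)\mapsto q_-$. For $\eps=-1$, the complement of $\cU_J$ is defined by $1/\gamma\to0$. By \eqref{Ric+}, $1/\gamma$ satisfies an equation with $\kappa=2i\zeta^*$, so $\re\kappa>0$. This proves part 2.

Finally, take two variations of the triple, and write $\omega_\cO$ for the form \eqref{KKS}. We have $\delta S_x=[\av U,\delta S]+[\av{\delta Q},S]$. The first term does not contribute to the derivative of $\omega_\cO$, by invariance. Therefore
\begin{align*}
\partial_x\,\omega_\cO(\delta_XS,\delta_YS)&=4\re(\delta_Xm^*\,\delta_Yw-\delta_Ym^*\,\delta_Xw)\\
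&=2\im(\delta_Xq_+^*\,\delta_Yq_+)-2\im(\delta_Xq_-^*\,\delta_Yq_-)\,.
\end{align*}
Integrate over $J$ and use $\delta S\to0$ at infinity. The symplectic form of $q_-$ is then the sum of those of $q_+$ and $S_0$.
\finprf

Let $\cP^k_n$ be the phase space with the first $n$ defects only, so that $\cP^k_0=H^k(\RR)$. Define $\cR_n:\cP^0_n\to\cP^0_{n-1}$ by applying Lemma \ref{lem_half} on $[x_n,\infty)$ with $S_0=S_n$, replacing $q$ by $q_-$ there, and discarding $S_n$. The \emph{removal map} is
\[
\cR=\cR_1\circ\dots\circ\cR_N:\ \cP^0\to L^2(\RR)\,.
\]

\begin{theorem}\label{th_line}
Let $\XX=\RR$ and let the defects be coercive. There is a dense open set $\cU\subset\cP^0$, equal to $\cP^0$ when $\eps=1$, with the following properties.
\begin{enumerate}
\item $\cR$ is a symplectic diffeomorphism of $\cU$ onto $L^2(\RR)$.
\item For $k=1,2$, $\cU\cap\cP^k$ is dense in $\cP^k$, and $\cR$ maps it homeomorphically onto $H^k(\RR)$.
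\item $\cU\cap\cP^2$ is invariant under the flow, and $\cR$ conjugates the flow on it to the NLS flow without defects. The solutions outside $\cU$ are also mapped by $\cR$ to $H^2$ solutions of the NLS equation without defects.
\end{enumerate}
\end{theorem}
\prf By Lemma \ref{lem_half}, $\cR_n$ restricts to a symplectic diffeomorphism from a dense open set $\cU_n\subset\cP_n^0$ onto $\cP^0_{n-1}$. Let $\cB_n$ be its inverse, and let $\cU$ be the image of $\cB_N\circ\dots\circ\cB_1$. Part 1 follows.

By \eqref{BT}, if either of $q_\pm$ lies in $H^k(x_n,\infty)$, then $w\in H^{k+1}(x_n,\infty)$. The jumps at $x_n$ of the new field and of its derivative are given by \eqref{jumps}. So $p\in\cP^k_n$ if and only if $\cR_np\in\cP^k_{n-1}$. Moreover, $\cB_n$ is continuous in these topologies, and so is the restriction of $\cR_n$ to $\cU_n$ or to its complement. A point of $\cP_n^k$ outside $\cU_n$ can be moved into $\cU_n$ by changing $S_n$ slightly, keeping $q$ fixed to the right of $x_n$ and correcting it just to the left. This gives part 2.

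Let $p(t)$ be a solution with $n$ defects and $p(0)\in\cU_n$. Let $I$ be the largest open interval around $0$ on which $p(t)\in\cU_n$. On $I$, Lemma \ref{lem_half} and the previous paragraph give the regularity needed for Lemma \ref{lem_prop}. That lemma, with $\chi=1$, shows that $q_-$ solves \eqref{NLS} on $(x_n,\infty)$. So $\cR_np(t)$ is a solution with $n-1$ defects. By Theorem \ref{th_gwp}, it is the restriction to $I$ of a global solution $p'(t)$. If $I$ had a finite endpoint $t_*$, continuity would give $p(t_*)=\cB_np'(t_*)\in\cU_n$, a contradiction. Hence $I=\RR$.

The complement of $\cU_n$ is therefore invariant as well. By part 2 of Lemma \ref{lem_half}, the same application of Lemma \ref{lem_prop} is valid there. Induction on $n$ completes the proof.
\finprf

For $\eps=-1$, the restriction to a subset cannot be avoided, because $\cP^0$ has the homotopy type of a product of spheres while $L^2(\RR)$ is contractible. The complement of $\cU$ contains, for instance, the solution with one defect, $q_-=0$ and $\gamma=\gamma_0e^{-2i\zeta x-4i\zeta^2t}$, $\gamma_0\neq0$. This is a soliton with eigenvalue $\zeta$ which is present on the right of the defect only.

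We now turn to action-angle variables. For real $\lda$, the scattering matrix of the system with defects is $\mathcal T(\lda)=\lim_{x\to\infty}e^{i\lda x\sigma_3}T(x,-x,\lda)e^{i\lda x\sigma_3}$. For a Schwartz potential $u$ without defects, denote the first column of this matrix by $(a_u,b_u)^t$.

We recall the classical result \cite{ZM}, \cite[Part I, Ch.~III]{FT}. The functions $\rho=\frac\eps\pi\ln|a_u|^2$ and $\varphi=\arg b_u$ are canonically conjugate, and the NLS flow is $\rho_t=0$, $\varphi_t=4\lda^2$. For $\eps=1$, they determine $u$. For $\eps=-1$, one restricts to the generic potentials for which $a_u$ has no real zeros and only simple zeros in the upper half-plane. The variables are then completed by these zeros and by the logarithms of the norming constants, which evolve linearly.

\begin{corollary}\label{cor_aa}
On the set of $p\in\cU$ for which $u=\cR p$ is such a potential, the variables above are action-angle variables for the NLS equation with defects. They are related to its scattering matrix by
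\[
\mathcal T^{11}(\lda)=a_u(\lda)\prod_j(\lda-\zeta_j^*)\,,\qquad \mathcal T^{21}(\lda)=b_u(\lda)\prod_j(\lda-\zeta_j)\,.
\]
\end{corollary}
\prf The first statement follows from Theorem \ref{th_line}. For $x>x_n$, the auxiliary function of $p\in\cU_n$ is $L(x)$ times that of $\cR_np$. As $x\to\infty$, $L(x)$ tends to $\diag(\lda-\zeta_n^*,\lda-\zeta_n)$. The formulas follow by induction on $n$.
\finprf

\subsection{The role of coercivity}

In the defocusing case, the two signs of $\Omega$ give very different models. The next result shows that coercivity cannot be dropped from Theorems \ref{th_gwp} and \ref{th_line}.

\begin{proposition}\label{prop_blowup}
Let $\eps=1$ and $\XX=\RR$, with one defect at $x=0$ and any parameter $\zeta$. There is a solution with $s<0$, on an interval $(-t_0,0)$, for which $|\jump q|\to\infty$ as $t\to0$.
\end{proposition}
\prf Let $u$ be an $H^2$ solution of \eqref{NLS} without defects, with $\im u(0,0)>2\xi$. Let $V$ be its time Lax matrix at $x=0$, $\lda=\zeta$, and solve
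\begin{equation}\label{Ric_t}
\gamma_t=V^{12}+2V^{11}\gamma-V^{21}\gamma^2\,,\qquad\gamma(0)=1\,.
\end{equation}
At $t=0$, we find $\partial_t|\gamma|=4\eta\,(2\xi-\im u(0,0))<0$. So $|\gamma|>1$ on some interval $(-t_0,0)$. There, $\gamma$ defines a point $S_0(t)$ on the sheet $s<0$, and $|w|\to\infty$ as $t\to0$.

Equations \eqref{BT} are invariant under $(q_-,q_+,S)\mapsto(q_+,q_-,-S)$. Applying Lemma \ref{lem_half} to $(u,-S_0)$, we obtain a triple on $[0,\infty)$ with $q_-=u$ and $S(0)=S_0$. It satisfies $w\in C^1(I,H^1)\cap C(I,H^3)$, where $I=(-t_0,0)$.

Equation \eqref{defect} transports the kernel of $L(\zeta)$ by $V_-(\zeta)$. Hence the differential equation in \eqref{Ric_t} is \eqref{J3} written in the coordinate $\gamma$, and \eqref{J3} holds at $x=0$. By Lemma \ref{lem_prop} with $\chi=0$, $q_+$ solves \eqref{NLS}. Taking $q=u$ for $x<0$ and $q=q_+$ for $x>0$ gives the required solution.
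\finprf

\section{Concluding remarks}

We have shown that the NLS equation with B\"acklund defects has a complete set of commuting integrals for the symplectic form of its own Lagrangian. The approaches recalled in the introduction fit together in this setting. The independent defect fields of \cite{AD} correspond to the orbits in $\cP^0$, and the B\"acklund defect matrix of \cite{VC,Z} is their restriction to the dense submanifold $\cP^1$. The defect is a canonical transformation for the equal-space bracket \cite{CK}, and Theorem \ref{th_line} shows that, on the line, it can also be undone by a canonical transformation at equal times.

Two limitations should be noted. On the circle, we have proved independence, completeness and global existence, but we have not constructed global action-angle coordinates such as those known for the defocusing equation without defects \cite{GK}. We have also assumed that $\beta\ne0$. The value $\beta=0$ gives no discontinuity in the focusing case, but in the defocusing case it leads to a singular orbit, which we have not treated.

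The proofs use mainly the form of the defect matrix and the large $\lda$ behaviour of the auxiliary problem. It is therefore natural to try them on the vector NLS equation and on the sine-Gordon model.

\end{document}
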